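\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\bfzero}{\mathbf{0}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\D}{\mathcal{D}}

\title{A short proof of the generalized Pareto characterization\\ of multivariate domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

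\begin{document}
\maketitle

\begin{abstract}
In one dimension, maxima converge precisely when the upper tail is asymptotically that of a generalized Pareto distribution (GPD). Aulbach, Bayer and Falk established a multivariate version: a distribution function is in the domain of attraction of an extreme value distribution if and only if its margins are and its copula agrees, to first order at the upper corner, with a GPD having uniform margins.

We give a short proof from the definitions. The upper corner of the copula is magnified by a factor $n$. The magnified functions have a common Lipschitz constant, and on a fixed cube they are themselves distribution functions. Their limit is the required GPD. No theorem on convergence of copulas, exponent measure or spectral representation is used, and the margins may be discontinuous.
\end{abstract}

\section{Introduction}

The peaks over threshold method rests on the results of Balkema and de Haan \cite{BH} and Pickands \cite{P}. They link each univariate extreme value distribution (EVD) $G$ to a generalized Pareto distribution (GPD)
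\[
W(x)=1+\log G(x),\qquad G(x)\ge 1/\mathrm{e},
\]
which describes the upper tails of the distributions attracted to $G$. For $G(x)=\exp(x)$, $x\le0$, the GPD is the uniform distribution on $[-1,0]$.

Aulbach, Bayer and Falk \cite[Theorem 2.1]{ABF} carried this link over to copulas, and based their multivariate piecing-together approach on it. Their theorem makes three assertions. The margins can be separated from the copula. The copula has a first-order expansion at its upper corner, uniformly in all directions. Finally, the leading term of the expansion comes from a genuine distribution function. The last point needs proof, since $\max(1+\log G,0)$ can fail to be a distribution function in dimension three or more; see Michel \cite{M}.

The argument in \cite{ABF} takes the first assertion from the theorem of Deheuvels \cite{De} and Galambos \cite{Ga} and the third from Lemma 5.1.5 of Falk et al.\ \cite{FHR}. For the second it refers to computations in the literature and leaves the uniformity to the reader. Aulbach et al.\ \cite{AFH} restate the result in terms of $D$-norms and refer back to \cite{ABF}. The later account by Falk et al.\ \cite{FPW} uses the Deheuvels--Galambos theorem, the representation of max-stable distributions by $D$-norms, and the existence of a bounded generator, from which the GPD is built.

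Here all three assertions are derived from the single sequence
\[
l_n(\bfx)=n\bigl(1-C(\bfone+\bfx/n)\bigr),\qquad \bfx\le\bfzero\in\R^m,
\]
where $C$ is the copula. The first two follow because the $l_n$ have Lipschitz constant one. The third follows because $1-l_n$ is already a distribution function on the cube $[-1/m,0]^m$, for every copula and every $n$. The GPD therefore does not have to be constructed from the EVD.

The devices involved have precedents. The limit of $l_n$ is Huang's stable tail dependence function \cite{H}, and its relation to convergence of copulas is standard; see Segers \cite[Section 2.2]{S}. Linearizing the margins in order to pass to the copula is also standard. Aulbach et al.\ \cite[Section 2]{AFHZ} do so for processes with continuous margins, with a sandwich argument where we use the Lipschitz bound. Closest to our treatment of the third assertion is the work of Rootz\'en and Tajvidi \cite{RT}, whose differently normalized GPD are limits of conditional laws of exceedances; see also Rootz\'en et al.\ \cite[Section 2]{RSW}. We multiply the law of the exceedances by $n$ instead of conditioning, and collect the remaining mass in one atom. This makes the margins exactly uniform near zero before any limit is taken. The contribution of this note is the resulting proof; the statements are those of \cite{ABF}.

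Section \ref{sec:gpd} contains the definitions and results, and Section \ref{sec:proof} the proofs. For background on multivariate extremes see the monographs by Falk et al.\ \cite{FHR} and Falk \cite{F}, and for copulas see Nelsen \cite{N}.

\section{Multivariate GPD}\label{sec:gpd}

Operations and inequalities on vectors act coordinate by coordinate. The margins of a distribution function $F$ on $\R^m$ are denoted by $F_i$. A \emph{copula of $F$} is a distribution function $C$ on $\R^m$ with uniform margins on $[0,1]$ such that
\[
F(\bft)=C\bigl(F_1(t_1),\dots,F_m(t_m)\bigr),\qquad \bft\in\R^m.
\]
By Sklar's theorem (see \cite{N}) every $F$ has a copula, which is unique if the margins are continuous. Otherwise any choice is allowed below.

An EVD is a distribution function $G$ whose margins are univariate EVD, and hence continuous, and which is max-stable: for each $n\in\N$ there are $\bfc_n>\bfzero$ and $\bfd_n$ with $G^n(\bfc_n\bft+\bfd_n)=G(\bft)$ for all $\bft$. We write $F\in\D(G)$ if, for some $\bfa_n>\bfzero$ and $\bfb_n$,
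\begin{equation}\label{eq:doa}
F^n(\bfa_n\bft+\bfb_n)\to G(\bft),\qquad \bft\in\R^m.
\end{equation}

Let $C_G$ be the copula of an EVD $G$. Then $G^*(\bfx):=C_G(\exp(\bfx))$ is a continuous distribution function with margins $\exp(x)$, $x\le0$, and
\begin{equation}\label{eq:standard}
G(\bft)=G^*(\bfx)\quad\text{if } x_i=\log G_i(t_i)>-\infty,\ i\le m.
\end{equation}
Every $\bfx<\bfzero$ arises in this way, since the $G_i$ are continuous. Replacing $\bft$ by $\bfc_n\bft+\bfd_n$ replaces $\bfx$ by $\bfx/n$. Max-stability of $G$ thus reads $G^*(\bfx/n)^n=G^*(\bfx)$, and this extends to $\bfx\le\bfzero$ by continuity. So $G^*$ is an EVD. It is positive, because $G^*(\bfx/n)\to1$. The \emph{stable tail dependence function} $l_G:=-\log G^*$ is therefore finite and continuous, and
\begin{equation}\label{eq:hom}
l_G(\bfx)=n\,l_G(\bfx/n),\qquad \bfx\le\bfzero,\ n\in\N.
\end{equation}

A \emph{GPD with ultimately uniform margins} is a distribution function $W$ such that, for some EVD $H$ and some $\bfx_0<\bfzero$,
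\[
W(\bfx)=1+\log H(\bfx),\quad \bfx\ge\bfx_0,\qquad\text{and}\qquad W_i(x)=1+x,\quad x_{0,i}\le x\le0,\ i\le m.
\]
In this case $H_i(x)=\exp(x)$ on $[x_{0,i},0]$, so that \eqref{eq:standard} gives
\begin{equation}\label{eq:gpd}
W(\bfx)=1-l_H(\bfx),\qquad \bfx_0\le\bfx\le\bfzero.
\end{equation}

The following is Theorem 2.1 of \cite{ABF}, with the relation between $W$ and $G$ written out.

\begin{theorem}\label{thm:main}
Let $F$ be any distribution function on $\R^m$, and let $C$ be any copula of $F$.
\begin{itemize}
\item[(i)] If $F\in\D(G)$ for an EVD $G$, then $F_i\in\D(G_i)$, $i\le m$, and there is a GPD $W$ with ultimately uniform margins such that
\begin{equation}\label{eq:main}
C(\bfy)=W(\bfy-\bfone)+\mathrm{o}(\norm{\bfy-\bfone})
\end{equation}
uniformly for $\bfy\in[0,1]^m$. One can take $W=1-l_G$ on $[-1/m,0]^m$.
\item[(ii)] Conversely, suppose that $F_i\in\D(G_i)$ for univariate EVD $G_i$, $i\le m$, and that \eqref{eq:main} holds for some GPD $W$ with ultimately uniform margins. Then $F\in\D(G)$, where $G$ is the EVD with margins $G_i$ and with $l_G=1-W$ in a left neighborhood of $\bfzero$.
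\end{itemize}
\end{theorem}

Uniformity means that the remainder divided by $\norm{\bfy-\bfone}$ tends to zero as $\bfy\to\bfone$ in any manner within $[0,1]^m$. The choice of norm is immaterial, and we use $\norm{\bfx}_1=\sum_{i\le m}\abs{x_i}$. By \eqref{eq:standard} and \eqref{eq:hom}, at most one EVD fits the description in (ii).

For copulas we obtain Corollary 2.2 of \cite{ABF}.

\begin{cor}\label{cor:copula}
For a copula $C$ the following are equivalent.
\begin{itemize}
\item[(a)] $C$ is in the domain of attraction of an EVD.
\item[(b)] Expansion \eqref{eq:main} holds for some GPD $W$ with ultimately uniform margins.
\item[(c)] For some norm $\norm{\cdot}_D$ on $\R^m$, uniformly for $\bfy\in[0,1]^m$,
\[
C(\bfy)=1-\norm{\bfy-\bfone}_D+\mathrm{o}(\norm{\bfy-\bfone}_D).
\]
\end{itemize}
In that case $C^n(\bfone+\bfx/n)\to G(\bfx):=\exp(-\norm{\bfx}_D)$ for $\bfx\le\bfzero$, and $W=1+\log G$ in a left neighborhood of $\bfzero$.
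\end{cor}

\section{Magnifying the upper tail of a copula}\label{sec:proof}

Let the random vector $\bfU$ have distribution function $C$. The events $\{\bfU\le\bfu\}$ and $\{\bfU\le\bfv\}$ can differ only when some $U_i$ lies between $u_i$ and $v_i$. Hence $\abs{C(\bfu)-C(\bfv)}\le\norm{\bfu-\bfv}_1$, and the functions $l_n(\bfx):=n(1-C(\bfone+\bfx/n))$ satisfy
\begin{equation}\label{eq:lip}
\abs{l_n(\bfx)-l_n(\bfx')}\le\norm{\bfx-\bfx'}_1,\qquad 0\le l_n(\bfx)\le\norm{\bfx}_1,\qquad \bfx,\bfx'\le\bfzero.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be an EVD. The proof turns on the condition
\begin{equation}\label{eq:star}
l_n(\bfx)\to l_G(\bfx),\qquad \bfx\le\bfzero.
\end{equation}

\medskip\noindent
\emph{Step 1. If $F_i^n(a_{ni}t+b_{ni})\to G_i(t)$ for all $t$ and $i$, then \eqref{eq:doa} is equivalent to \eqref{eq:star}.}

If some $G_i(t_i)=0$, then \eqref{eq:doa} holds at $\bft$ because $F(\bfa_n\bft+\bfb_n)\le F_i(a_{ni}t_i+b_{ni})$. Otherwise put
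\[
x_i:=\log G_i(t_i),\qquad x_{ni}:=n\bigl(F_i(a_{ni}t_i+b_{ni})-1\bigr).
\]
The hypothesis says that $(1+x_{ni}/n)^n\to\exp(x_i)$, so $\bfx_n\to\bfx$. Since $C$ is a copula of $F$, \eqref{eq:lip} gives
\[
F^n(\bfa_n\bft+\bfb_n)=\bigl(1-l_n(\bfx_n)/n\bigr)^n=\exp(-l_n(\bfx))+\mathrm{o}(1).
\]
As $G(\bft)=\exp(-l_G(\bfx))$, \eqref{eq:doa} holds at $\bft$ if and only if \eqref{eq:star} holds at $\bfx$. Every $\bfx<\bfzero$ occurs, and convergence extends to $\bfx\le\bfzero$ by \eqref{eq:lip} and the continuity of $l_G$.

\medskip\noindent
\emph{Step 2. Condition \eqref{eq:star} is equivalent to the uniform expansion}
\begin{equation}\label{eq:exp}
C(\bfy)=1-l_G(\bfy-\bfone)+\mathrm{o}(\norm{\bfy-\bfone}_1).
\end{equation}

For $\bfy=\bfone+\bfx/n$, \eqref{eq:hom} yields
\[
1-C(\bfy)-l_G(\bfy-\bfone)=\bigl(l_n(\bfx)-l_G(\bfx)\bigr)/n.
\]
Keeping $\bfx$ fixed, we see that \eqref{eq:exp} implies \eqref{eq:star}. Conversely, by \eqref{eq:lip} the convergence in \eqref{eq:star} is uniform on compact sets, so
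\[
\varepsilon_n:=\sup\{\abs{l_n(\bfx)-l_G(\bfx)}:\ \bfx\le\bfzero,\ \norm{\bfx}_1\le1\}\to0.
\]
Given $\bfy\in[0,1]^m$ with $r:=\norm{\bfy-\bfone}_1\in(0,1]$, take $n=\lfloor1/r\rfloor$ and $\bfx=n(\bfy-\bfone)$. Then $\norm{\bfx}_1\le1$, and the remainder in \eqref{eq:exp} is at most $\varepsilon_n/n\le2r\varepsilon_{\lfloor1/r\rfloor}=\mathrm{o}(r)$ in absolute value.

\medskip\noindent
\emph{Step 3. Under \eqref{eq:star}, there is a GPD $W$ with ultimately uniform margins that equals $1-l_G$ on $[-1/m,0]^m$.}

Put $\bfz:=-\bfone/m$, and let $P_n$ be the law of $\max(n(\bfU-\bfone),\bfz)$. It is carried by the cube $[\bfz,\bfzero]$, and
\[
P_n([\bfz,\bfx])=C(\bfone+\bfx/n)=1-l_n(\bfx)/n,\qquad \bfz\le\bfx\le\bfzero.
\]
Since $l_n(\bfz)\le\norm{\bfz}_1=1$, the point $\bfz$ has mass at least $1-1/n$. With $\delta_{\bfz}$ the unit mass at $\bfz$, it follows that
\[
Q_n:=nP_n-(n-1)\delta_{\bfz}
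\]
is a probability measure on the cube, and $Q_n([\bfz,\bfx])=1-l_n(\bfx)$. By \eqref{eq:star}, the distribution functions of the $Q_n$ converge at every point of $\R^m$ to
\[
W(\bfx):=\begin{cases}1-l_G(\min(\bfx,\bfzero))=1+\log G^*(\bfx),&\bfx\ge\bfz,\\ 0,&\text{otherwise}.\end{cases}
\]
The function $W$ is right-continuous, equals one for $\bfx\ge\bfzero$, and inherits nonnegative increments over rectangles. So it is a distribution function. Because $G^*$ is an EVD with margins $\exp(x)$, $W$ is a GPD with $W_i(x)=1+x$ on $[-1/m,0]$.

\medskip
To prove (i), note that \eqref{eq:doa} is weak convergence, so it passes to the margins. Step 1 gives \eqref{eq:star}, and Steps 2 and 3 then give \eqref{eq:main}.

To prove (ii), write $W=1-l_H$ near $\bfzero$ as in \eqref{eq:gpd}, and put $G(\bft):=C_H(G_1(t_1),\dots,G_m(t_m))$. By \eqref{eq:hom} for $H$, this distribution function is max-stable with the norming constants of the $G_i$. It is thus an EVD with margins $G_i$ and $l_G=l_H$. Now \eqref{eq:main} is \eqref{eq:exp}, so Step 2 gives \eqref{eq:star} and Step 1 gives $F\in\D(G)$.
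\end{proof}

Since $G\in\D(G)$, part (i) shows for every EVD $G$ that $1+\log G^*$ agrees with a distribution function on $[-1/m,0]^m$. The extension property that \cite{ABF} quotes from \cite{FHR} is thus a by-product. The cube cannot be enlarged in general: for independent margins $l_G=\norm{\cdot}_1$, and $1-l_G$ vanishes at $-\bfone/m$.

Norms play no role in the theorem. For the corollary we need to know that $l_G$ is a norm, which we deduce from a moment formula familiar in the theory of $D$-norms (see Falk \cite{F}). Its derivation is included.

\begin{proof}[Proof of Corollary \ref{cor:copula}]
The margins of $C$ satisfy $(1+x/n)^n\to\exp(x)$, $x\le0$. Theorem \ref{thm:main} with $F=C$ therefore shows that (a) and (b) are equivalent. By Step 1, they imply $C^n(\bfone+\bfx/n)\to G(\bfx)$ for an EVD $G=G^*$ with $W=1-l_G$ near $\bfzero$.

To obtain (c), it suffices to show that $\norm{\bfx}_D:=l_G(-\abs{\bfx})$ is a norm on $\R^m$. By \eqref{eq:hom} and continuity, $l_G(s\bfx)=s\,l_G(\bfx)$ for all $s\ge0$. Let $(\eta_1,\dots,\eta_m)$ have distribution function $G$, and let $0<p<1$. For $s>0$,
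\[
P\Bigl(\max_{i\le m}\abs{x_i}\abs{\eta_i}^{-p}\le s\Bigr)=G\bigl(-(\abs{\bfx}/s)^{1/p}\bigr)=\exp\bigl(-s^{-1/p}\,l_G(-\abs{\bfx}^{1/p})\bigr).
\]
The mean of this Fr\'echet distribution is
\[
E\Bigl(\max_{i\le m}\abs{x_i}\abs{\eta_i}^{-p}\Bigr)=\Gamma(1-p)\,l_G\bigl(-\abs{\bfx}^{1/p}\bigr)^p.
\]
The left side is subadditive in $\bfx$. Dividing by $\Gamma(1-p)$ and letting $p\uparrow1$ gives the triangle inequality for $\norm{\cdot}_D$. Moreover $\norm{\bfx}_D\ge\max_i\abs{x_i}$, since $G$ is bounded above by each of its margins. So $\norm{\cdot}_D$ is a norm.

Finally, (c) implies that the distribution functions $C^n(\bfone+\bfx/n)$ converge on $\R^m$ to the function $\exp(-\norm{\min(\bfx,\bfzero)}_D)$. This limit is continuous, equals one for $\bfx\ge\bfzero$, and tends to zero when any coordinate tends to $-\infty$. It is therefore a distribution function. It is max-stable and has margins $\exp(x)$, $x\le0$, which proves (a).
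\end{proof}

\section{Conclusions}

The characterization of Aulbach, Bayer and Falk needs only the definition of max-stability and the Lipschitz bound \eqref{eq:lip}. That bound is used three times. In Step 1 it replaces the Deheuvels--Galambos theorem, without any continuity assumption on $F$. In Step 2 it supplies the uniformity. In Step 3 it shows that the atom at $-\bfone/m$ is heavy enough for $nP_n-(n-1)\delta_{\bfz}$ to be a probability measure. This last observation replaces the extension lemma used in \cite{ABF} and the representation theory used in \cite{FPW}.

\end{document}
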